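\documentclass[11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,enumitem}
\usepackage[totalwidth=470pt,totalheight=680pt]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\addtokomafont{disposition}{\normalfont\scshape}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textnormal{(\roman*)},itemsep=1pt}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathscr{P}_{2}(\Rd)}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathcal{Q}}
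\newcommand{\F}{\mathcal{F}}
\newcommand{\KK}{\widehat{\mathcal{K}}}
\newcommand{\lc}{\preceq_{\textnormal{c}}}
\newcommand{\MT}{\mathsf{MT}}
\newcommand{\MCov}{\operatorname{MCov}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ri}{\operatorname{ri}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\csupp}{\widehat{\operatorname{supp}}}
\newcommand{\sbm}{\textnormal{SBM}}
\newcommand{\IB}{I^{\textnormal{B}}}
\newcommand{\CB}{C^{\textnormal{B}}}
\newcommand{\psilim}{\psi_{\textnormal{lim}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{\LARGE A short proof that stretched Brownian motion decomposes into Bass martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\small\noindent\textsc{Abstract.}
W.~Schachermayer and B.~Tschiderer proved that stretched Brownian motion in $\Rd$ splits into Bass martingales, along a convex paving which can be read off from any sufficiently fast dual optimizing sequence. Their argument applies, on each cell, the theory of dual attainment for irreducible marginals.

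We give a short proof which does not use that theory. Conditionally on the starting point, the duality gap is an integrated Fenchel--Young gap. This forces the sequence to converge, modulo affine functions, to the conjugate of a Brenier potential. Two starting points in the same cell see the same limit, and this is the Bass property. The existence of Bass martingales for irreducible marginals follows as a corollary.

\medskip
\noindent\textit{MSC 2020 subject classifications:} Primary 60G42, 60G44; secondary 49Q22.

\medskip
\noindent\textit{Keywords and phrases:} martingale transport, stretched Brownian motion, Bass martingale, Brenier potential, convex paving
\end{abstract}

\section{Introduction}

Let $\mu,\nu\in\PP$ be probability measures with finite second moments which are in convex order, $\mu\lc\nu$. By Strassen's theorem \cite{Str65}, the set $\MT(\mu,\nu)$ of \textit{martingale transports} is nonempty. Its elements are the couplings $\pi(dx,dy)=\pi_x(dy)\,\mu(dx)$ of $\mu$ and $\nu$ for which $\pi_x$ has barycenter $x$, for $\mu$-a.e.\ $x$.

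Write $\gamma$ for the standard Gaussian law on $\Rd$, and $\MCov(p,\gamma)$ for the maximum of $\E\ip{Y}{Z}$ over all $Y\sim p$, $Z\sim\gamma$. The problem
\begin{equation}\label{primal}
P(\mu,\nu)\coloneqq\sup_{\pi\in\MT(\mu,\nu)}\int\MCov(\pi_x,\gamma)\,\mu(dx)
\end{equation}
has a unique maximizer $\pi^{\sbm}$, the \textit{stretched Brownian motion} from $\mu$ to $\nu$ \cite[Theorem~2.2]{BBHK20}. Whenever $\pi^{\sbm}_x\in\PP$, Brenier's theorem \cite{Bre91} provides a convex function $v_x\colon\Rd\to\R$ with
\begin{equation}\label{brenier}
v_x(0)=0,\qquad \nabla v_x(\gamma)=\pi_x^{\sbm},\qquad
\MCov(\pi_x^{\sbm},\gamma)=\int\ip{\nabla v_x(z)}{z}\,\gamma(dz).
\end{equation}
In continuous time, stretched Brownian motion is the martingale $M^{\sbm}$ with initial law $\mu$ which, given $M_0^{\sbm}=x$, is distributed as
\begin{equation}\label{cont}
\E[\nabla v_x(W_1)\mid W_t],\qquad 0\le t\le1,
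\end{equation}
for a standard Brownian motion $W$; see \cite[Theorem 2.2]{BBHK20} and its proof.

A priori the potentials $v_x$ are unrelated to each other. For a Bass martingale they are, up to constants, translates of one function.

\begin{definition}[\cite{Bas83,BBST23}]
Let $B$ be a Brownian motion in $\Rd$ with an arbitrary initial law $\alpha$, and let $v\colon\Rd\to\R$ be convex with $\nabla v(B_1)\in L^2$. Then $M_t\coloneqq\E[\nabla v(B_1)\mid B_t]$, $0\le t\le 1$, is the \textit{Bass martingale} generated by $(v,\alpha)$.
\end{definition}

\subsection{Irreducibility and duality}

\begin{definition}[\cite{BBST23}]
The pair $(\mu,\nu)$ is \textit{irreducible} if every Borel rectangle $A\times A'$ with $\mu(A)\,\nu(A')>0$ is charged by some $\pi\in\MT(\mu,\nu)$.
\end{definition}

J.~Backhoff-Veraguas, M.~Beiglb\"ock, W.~Schachermayer and B.~Tschiderer \cite{BBST23} showed that for irreducible pairs $M^{\sbm}$ is a Bass martingale. The difficult part of their work is the construction of an optimizer for the dual problem
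\begin{equation}\label{dual}
D(\mu,\nu)\coloneqq\inf_{\psi\in L^1(\nu)\text{ convex}}\D(\psi),\qquad
\D(\psi)\coloneqq\int\psi\,d\nu-\int(\psi^*\ast\gamma)^*\,d\mu .
\end{equation}
Here $\psi^*$ is the convex conjugate of $\psi$, and $(f\ast\gamma)(\zeta)=\int f(\zeta+z)\,\gamma(dz)$.

We shall need only the equality of the primal and dual values. Let $\Q$ be the class of convex functions $\psi$ on $\Rd$ which satisfy $c^{-1}|y|^2-c\le\psi(y)\le c\,(1+|y|^2)$ for some $c=c(\psi)>0$. This class is stable under conjugation and under convolution with $\gamma$. One has
\begin{equation}\label{nogap}
P(\mu,\nu)=D(\mu,\nu)=\inf_{\psi\in\Q}\D(\psi).
\end{equation}
This is known from \cite{BBST23}. For completeness, Appendix \ref{app} derives it from the minimax theorem.

\subsection{The main theorem}

Fix a sequence $(\psi_n)_{n\ge1}\subseteq\Q$ with
\begin{equation}\label{fast}
\sum_{n\ge1}\big(\D(\psi_n)-D(\mu,\nu)\big)<+\infty .
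\end{equation}
Let $[\psi_n]$ be the set of nonnegative functions which differ from $\psi_n$ by an affine function. Following Schachermayer and Tschiderer \cite{ST24}, define the cells of the \textit{Bass paving} and their closures by
\begin{equation}\label{cell}
\IB(x)\coloneqq\ri\Big\{y\in\Rd\colon\ \sup_{n\ge1}\ \sup_{f\in[\psi_n],\,f(x)\le1}f(y)<+\infty\Big\},
\qquad \CB(x)\coloneqq\overline{\IB(x)} .
\end{equation}
We denote by $\KK$ the space of nonempty closed convex subsets of $\Rd$, and we identify $C\in\KK$ with its relative interior $I=\ri C$.

The following is the main result of \cite{ST24}. It is stated there for convex functions of a class $C_{\textnormal{q}}^{\textnormal{aff}}(\Rd)$, all of which belong to $\Q$.

\begin{theorem}[{\cite[Theorem 1.6]{ST24}}]\label{main}
Let $\mu\lc\nu$ in $\PP$, and let $(\psi_n)_{n\ge1}\subseteq\Q$ satisfy \eqref{fast}. The cells $\IB(x)$ partition $\Rd$ into relatively open convex sets, with $x\in\IB(x)$, and the map $\CB\colon\Rd\to\KK$ is Borel. Put $\kappa\coloneqq\CB(\mu)$. There are $\kappa$-a.s.\ unique measurable families $\mu^I,\nu^I\in\PP$ with
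\begin{equation}\label{disint}
\mu=\int\mu^I\,\kappa(dI),\qquad \mu^I(I)=1,\qquad \nu^I=\int\pi^{\sbm}_x\,\mu^I(dx).
\end{equation}
For $\kappa$-a.e.\ cell $I$, with closure $C$, they have the following properties.
\begin{enumerate}
\item $\mu^I\lc\nu^I$, and $C$ is the closed convex hull of the support of $\nu^I$.
\item For suitable $\bar\psi_n\in[\psi_n]$ and a lower semicontinuous convex $\psilim\colon\Rd\to[0,+\infty]$,
\begin{equation}\label{conv}
\bar\psi_n\to\psilim<+\infty\ \text{ on } I,\qquad
\bar\psi_n\to\psilim=+\infty\ \text{ on }\Rd\setminus C,
\end{equation}
pointwise. The function $\psilim$ is determined by $I$ up to an affine function.
\item $\psilim$ is a dual optimizer for $(\mu^I,\nu^I)$, in the sense of Definition \ref{defopt}.
\item The Bass martingale generated by
\[
v\coloneqq\psilim^*,\qquad \alpha\coloneqq\nabla(\psilim^*\ast\gamma)^*(\mu^I)
\]
is the stretched Brownian motion from $\mu^I$ to $\nu^I$. Its endpoints have the joint law $\pi^I(dx,dy)\coloneqq\pi_x^{\sbm}(dy)\,\mu^I(dx)$.
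\item $(\mu^I,\nu^I)$ is irreducible.
\end{enumerate}
\end{theorem}

If $\dim I<d$, the gradient which defines $\alpha$ is taken within the affine hull of $I$. The proof also yields the maximality property that identifies the Bass paving with the paving of H.~De~March and N.~Touzi \cite{DMT19}, as well as the existence theorem of \cite{BBST23}.

\begin{corollary}[{\cite[Corollary 1.7]{ST24}}]\label{cordmt}
If $\pi\in\MT(\mu,\nu)$, then $\csupp(\pi_x)\subseteq\csupp(\pi_x^{\sbm})=\CB(x)$ for $\mu$-a.e.\ $x$. Here $\csupp$ denotes the closed convex hull of the support.
\end{corollary}

\begin{corollary}[\cite{BBST23}]\label{corirr}
If $(\mu,\nu)$ is irreducible, then $\CB(x)=\csupp(\nu)$ for $\mu$-a.e.\ $x$. Consequently, a dual optimizer exists and $M^{\sbm}$ is a Bass martingale.
\end{corollary}

\subsection{An outline of the proof of Theorem \ref{main}}

We condition on a single starting point $x$ rather than on a cell. The advantage is that the limit of the dual sequence is then known in advance: it will be $v_x^*$, with $v_x$ from \eqref{brenier}. Indeed, for suitable $\psi_n^x\in[\psi_n]$, the contribution of $x$ to $\D(\psi_n)-D(\mu,\nu)$ equals
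\[
\int\Big(\psi_n^x(\nabla v_x(z))+(\psi_n^x)^*(z)-\ip{\nabla v_x(z)}{z}\Big)\,\gamma(dz).
\]
The integrand is nonnegative, so by \eqref{fast} it tends to zero almost everywhere. This says that $\nabla v_x(z)$ is an approximate subgradient of $(\psi_n^x)^*$ at $z$. Summation along segments gives $(\psi_n^x)^*\to v_x$, and then $\psi_n^x\to v_x^*$ off the relative boundary of $\csupp(\pi_x^{\sbm})$. In particular, the latter set is $\CB(x)$.

Now let $x$ and $x_0$ lie in the same cell. Since $\psi_n^x-\psi_n^{x_0}$ is affine, the limits $v_x^*$ and $v_{x_0}^*$ differ by an affine function. Hence $\nabla v_x$ is a translate of $\nabla v_{x_0}$, as required.

\subsection{Literature}

Invariant pavings for martingale transports go back to M.~Beiglb\"ock and N.~Juillet \cite{BJ16} on the line, and to \cite{GKL19,DMT19,OS17} in $\Rd$. The only earlier proof of Theorem \ref{main} known to us is that of \cite{ST24}. It decomposes the primal and the dual problem along the paving. On each cell it then takes the convergence of the sequence, the optimality of the limit and the Bass representation from \cite[Lemma 7.9, Proposition 7.20, Theorem 1.4]{BBST23}. Thus it rests on the dual attainment theory of that paper. Here the two elementary lemmas of Section \ref{secbrenier} replace this theory. We need no compactness argument for potentials and no measurable selection of local transports, and we assume no result of \cite{ST24} or \cite{BBST23}.

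For irreducible pairs, Bass potentials have since been constructed as accumulation points of an iterative scheme \cite{HJLOP}. Existence results for other reference measures are given in \cite[Theorem~17.1]{Erc26} and \cite{Mar26}. These results concern a single potential, whereas Theorem \ref{main} describes the behaviour of a given sequence on all cells.

Several of our ingredients have precedents. The paving \eqref{cell}, the use of \eqref{fast} for localization, and the use of Fatou's lemma for Corollary \ref{cordmt} are due to \cite{ST24}. W.~Schachermayer and P.~Siorpaes \cite{SS25} observed that a sequence is dual optimizing exactly when the conditional gaps \eqref{sn} tend to zero in $L^1(\mu)$. Starting from the limit provided by \cite{BBST23}, they used this to study convergence on the boundary. M.~Beiglb\"ock, M.~Hasenbichler and G.~Pammer compare all conditional Brenier maps with the one at a fixed point $x_0$ in \cite[proof of Theorem 1.3]{BHP26}; there the comparison comes from the existence theorem of \cite{BBST23}. Lemma \ref{stab} is a variant of the stability of Brenier potentials (see, e.g., \cite{dBL19}), and its proof uses R.~T.~Rockafellar's chains \cite[Theorem 24.8]{Roc70}. Lemma \ref{shift} is a version of \cite[Lemma 6.4]{BBST23}. The function $h$ in Section \ref{secpaving} is modelled on the Harnack description of Gleason parts \cite{BW67}.

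\subsection{Notation and standard facts}

We write $\gamma_\zeta$ for the translate of $\gamma$ with mean $\zeta$, $T(\rho)$ for the image of a measure $\rho$ under a map $T$, and $\dom f=\{f<+\infty\}$. The space $\KK$ carries the Wijsman topology, which is generated by the functions $C\mapsto\dist(y,C)$, $y\in\mathbb{Q}^d$, and is Polish \cite{Bee91}. We use the following facts; the numbers refer to \cite{Roc70}.

\begin{enumerate}[label=(C\arabic*)]
\item\label{Cri} A point $x$ of a convex set $K$ lies in $\ri K$ if and only if for each $y\in K$ there are $y'\in K$ and $t\in(0,1)$ with $x=ty+(1-t)y'$ (Theorem 6.4).
\item\label{Cbary} The barycenter of $p\in\PP$ lies in $\ri\csupp(p)$. Otherwise a proper supporting hyperplane through the barycenter (Theorem 11.6) would carry $p$.
\item\label{Cdense} If real-valued convex functions on $\Rd$ converge to finite limits on a dense set, then they converge everywhere to a real-valued convex function (Theorem 10.8).
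\item\label{Ccl} If $g$ is proper and convex, then $g^{**}=g$ off the relative boundary of $\dom g$. If $g$ is also lower semicontinuous, then $g^{**}=g$ everywhere, and $g$ is determined by its restriction to $\ri\dom g$ (Theorems 7.4 and 12.2, Corollary 7.3.4).
\item\label{Csub} If $w\colon\Rd\to\R$ is convex, then $\partial w^*(x)$ is the set of maximizers of $\ip{x}{\cdot}-w$. A convex function is differentiable wherever it has exactly one subgradient (Theorems 23.5 and 25.1).
\end{enumerate}

\subsection{The relaxed dual function}

Dual optimizers need not be $\nu$-integrable, so $\D$ has to be extended. Let $p\in\PP$ have barycenter $x$, and let $\psi\colon\Rd\to(-\infty,+\infty]$ be measurable and convex with $\psi(x)<+\infty$. Jensen's inequality gives $(\psi^*\ast\gamma)^*\le\psi$, so we may define
\begin{equation}\label{Lambda}
\Lambda(\psi,p)\coloneqq\int\psi\,dp-(\psi^*\ast\gamma)^*(x)
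=\int\psi\,dp+\inf_{\zeta\in\Rd}\big((\psi^*\ast\gamma)(\zeta)-\ip{x}{\zeta}\big).
\end{equation}
Adding an affine function to $\psi$ does not change $\Lambda(\psi,p)$. Taking expectations in the Fenchel--Young inequality $\psi(Y)+\psi^*(\zeta+Z)\ge\ip{Y}{\zeta+Z}$, where $Y\sim p$ and $Z\sim\gamma$, we obtain
\begin{equation}\label{weak}
\Lambda(\psi,p)\ge\MCov(p,\gamma)\ge0 .
\end{equation}
For $\pi\in\MT(\mu,\nu)$ and $\mu$-a.e.\ finite $\psi$, put $\D_\pi(\psi)\coloneqq\int\Lambda(\psi,\pi_x)\,\mu(dx)$. If $\psi\in L^1(\nu)$, this equals $\D(\psi)$. Hence \eqref{weak} gives the weak duality $P(\mu,\nu)\le D(\mu,\nu)$.

In \cite{ST24} the relaxed dual function is $\D_\pi$, with the choice of $\pi$ left free. It has since been shown that this choice matters: for non-integrable $\psi$ the value $\D_\pi(\psi)$ can depend on $\pi$, and it can be smaller than $D(\mu,\nu)$ \cite[Theorem 1.1, Proposition 2.1]{BHP26}. For this reason \cite{BHP26} works with $\sup_\pi\D_\pi$. By \eqref{weak} and \eqref{nogap}, both $\D_{\pi^{\sbm}}$ and $\sup_\pi\D_\pi$ have infimum $D(\mu,\nu)$. We prove attainment for both.

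\begin{definition}\label{defopt}
A \textit{dual optimizer} for $(\mu,\nu)$ is a lower semicontinuous convex function $\psi\colon\Rd\to(-\infty,+\infty]$ such that $\mu(\ri\dom\psi)=1$ and
\[
\D_{\pi^{\sbm}}(\psi)=\sup_{\pi\in\MT(\mu,\nu)}\D_\pi(\psi)=D(\mu,\nu).
\]
\end{definition}

Such a function satisfies \cite[Definition 1.8]{ST24} with the choice $\pi=\pi^{\sbm}$. It does so with every choice if $\D_\pi(\psi)$ is independent of $\pi$, as that definition presupposes. We neither use nor assert this independence.

\section{The paving generated by a sequence of convex functions}\label{secpaving}

In this section $(\psi_n)_{n\ge1}$ is any sequence of real-valued convex functions on $\Rd$, and $\F\coloneqq\bigcup_n[\psi_n]$. Each class $[\psi_n]$ is a convex set. It contains a function vanishing at any prescribed point, obtained by subtracting a supporting affine function. If $f,f_0\in[\psi_n]$ and $x=ty+(1-t)y'$, then
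\begin{equation}\label{jensen}
tf(y)+(1-t)f(y')-f(x)=tf_0(y)+(1-t)f_0(y')-f_0(x),
\end{equation}
because $f-f_0$ is affine.

\begin{proposition}\label{paving}
The sets defined in \eqref{cell} have the following properties.
\begin{enumerate}
\item Let $C\in\KK$ and $f_n\in[\psi_n]$. If $(f_n(y))_{n\ge1}$ is bounded for each $y\in\ri C$ and unbounded for each $y\notin C$, then $\IB(x)=\ri C$ for all $x\in\ri C$.
\item The set $\IB(x)$ is convex and contains $x$, and $\IB(x')=\IB(x)$ for all $x'\in\IB(x)$. In particular, the cells partition $\Rd$.
\item The map $\CB\colon\Rd\to\KK$ is Borel.
\end{enumerate}
\end{proposition}

\begin{proof}
Define
\[
h(x,y)\coloneqq\sup_{f\in\F}\frac{1+f(y)}{1+f(x)}\in[1,+\infty],\qquad
H(x)\coloneqq\{y\colon h(x,y)<+\infty\}.
\]
The set $H(x)$ is convex and contains $x$, and $H(x')\subseteq H(x)$ for $x'\in H(x)$.

We have $\IB(x)=\ri H(x)$. Indeed, let $c$ be the double supremum in \eqref{cell}. Clearly $c\le2h(x,y)$. Conversely, let $f,f_0\in[\psi_n]$ with $f_0(x)=0$, and let $t=1/(1+f(x))$. The function $tf+(1-t)f_0\in[\psi_n]$ is at most $1$ at $x$. Hence $tf(y)\le c$, and so $h(x,y)\le1+c$.

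Next, for every convex set $K$,
\begin{equation}\label{star}
\text{if some sequence $f_n\in[\psi_n]$ is pointwise bounded on $K$, then $K\subseteq H(x)$ for $x\in\ri K$.}
\end{equation}
To see this, let $y\in K$ and write $x=ty+(1-t)y'$ as in \ref{Cri}. By \eqref{jensen}, every $f\in\F$ satisfies $tf(y)\le f(x)+\sup_n(f_n(y)+f_n(y'))$.

\smallskip
(i) By \eqref{star} we have $\ri C\subseteq H(x)$. Testing $h(x,y)$ with the functions $f_n$ gives $H(x)\subseteq C$.

\smallskip
(ii) Given $y\in H(x)$, put $t=1/(2h(x,y))$ and define $y'$ by $x=ty+(1-t)y'$. In \eqref{jensen} choose $f_0$ with $f_0(y')=0$. As $tf_0(y)\le\frac12(1+f_0(x))$, the right-hand side is at most $\frac12$. Thus $(1-t)f(y')\le\frac12+f(x)$ for all $f\in\F$, that is, $y'\in H(x)$. By \ref{Cri}, $x\in\ri H(x)$.

Representatives which vanish at $x$ are pointwise bounded on $H(x)$. For $x'\in\ri H(x)$ we therefore get $H(x)\subseteq H(x')$ from \eqref{star}, so that $H(x)=H(x')$.

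\smallskip
(iii) The function $h$ is lower semicontinuous, so $\{h<+\infty\}$ is $\sigma$-compact. For an open ball $U$, the set $\{x\colon \CB(x)\cap U\neq\varnothing\}$ is the projection of $\{h<+\infty\}\cap(\Rd\times U)$, and is again $\sigma$-compact. Hence $x\mapsto\dist(y,\CB(x))$ is Borel for each $y$.
\end{proof}

\section{Two lemmas on Brenier potentials}\label{secbrenier}

The first lemma is the main step of the proof.

\begin{lemma}\label{stab}
Let $v\colon\Rd\to\R$ be convex and let $f_n\in\Q$, with $f_n^*(0)=v(0)=0$. Suppose that
\begin{equation}\label{en}
e_n(z)\coloneqq f_n(\nabla v(z))+f_n^*(z)-\ip{\nabla v(z)}{z}\longrightarrow0
\qquad\text{for $\gamma$-a.e.\ }z,
\end{equation}
and put $C\coloneqq\csupp(\nabla v(\gamma))$. Then, pointwise,
\begin{enumerate}
\item $f_n^*\to v$ and $\liminf_n f_n\ge v^*$ on $\Rd$;
\item $f_n\to v^*<+\infty$ on $\ri C$, and $f_n\to v^*=+\infty$ on $\Rd\setminus C$.
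\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $G$ be the set of points at which $v$ is differentiable and $e_n\to0$. Its complement is Lebesgue-null, so $a+\mathbb{Q}^d\subseteq G$ for some $a\in\Rd$. For $z\in G$ and $u\in\Rd$, the Fenchel--Young inequality and the convexity of $v$ give
\[
f_n^*(z+u)-f_n^*(z)+e_n(z)\ \ge\ \ip{\nabla v(z)}{u}\ \ge\ v(z)-v(z-u).
\]
Let $b,b'\in a+\mathbb{Q}^d$, $k\in\mathbb{N}$ and $u=(b'-b)/k$. Summing over $z=b,\,b+u,\dots,\,b'-u$, we find
\[
\liminf_{n\to\infty}\big(f_n^*(b')-f_n^*(b)\big)\ge v(b'-u)-v(b-u).
\]
Let $k\to\infty$, and then exchange $b$ and $b'$. This shows that $f_n^*-f_n^*(a)\to v-v(a)$ on $a+\mathbb{Q}^d$, hence everywhere by \ref{Cdense}. Evaluation at $0$ gives $f_n^*(a)\to v(a)$, so $f_n^*\to v$. Since $f_n(y)\ge\ip{y}{z}-f_n^*(z)$ for every $z$, we also get $\liminf_n f_n\ge v^*$.

\smallskip
(ii) Put $g\coloneqq\limsup_n f_n$ on $C$, and $g\coloneqq+\infty$ off $C$. Then $g$ is convex and $g\ge v^*$, so $g^*\le v$. For a.e.\ $z$ we have $\nabla v(z)\in C$ and, by \eqref{en} and (i),
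\[
g(\nabla v(z))=\ip{\nabla v(z)}{z}-v(z).
\]
This has two consequences. First, the closure of $\dom g$ carries $\nabla v(\gamma)$, and therefore equals $C$. Second, $g^*\ge v$ almost everywhere. Thus the real-valued convex functions $g^*$ and $v$ coincide, and $g^{**}=v^*$. By \ref{Ccl}, we have $v^*=\limsup_nf_n<+\infty$ on $\ri C$ and $v^*=+\infty$ off $C$. Together with $\liminf_nf_n\ge v^*$, this proves (ii).
\end{proof}

The second lemma serves only to identify the formula for $\alpha$.

\begin{lemma}\label{shift}
Let $v\colon\Rd\to\R$ be convex with $\nabla v\in L^2(\gamma)$. Write the affine hull of $\dom v^*$ as $y_0+L$, with $L$ a linear subspace. Let $\zeta\in L$ and $x=\int\nabla v\,d\gamma_\zeta$. Then the restriction of $(v\ast\gamma)^*$ to $y_0+L$ is differentiable at $x$, with gradient $\zeta$.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality and the bound $v(z)\le v(0)+\ip{\nabla v(z)}{z}$, both $\nabla v$ and $v$ are integrable under all translates of $\gamma$. So $w\coloneqq v\ast\gamma$ is finite and convex. For $u\in\Rd$,
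\[
w(\zeta+u)-w(\zeta)-\ip{x}{u}=\int\big(v(z+u)-v(z)-\ip{\nabla v(z)}{u}\big)\,\gamma_\zeta(dz)\ge0 .
\]
Suppose that equality holds. Then $v$ is affine on $[z,z+u]$ for a.e.\ $z$, by continuity for all $z$, and hence on the line $\R u$. For $y\in\dom v^*$, the affine function $t\mapsto\ip{y}{tu}-v(tu)$ is bounded above, so $\ip{y}{u}=v(u)-v(0)$. Therefore $u\perp L$. By \ref{Csub} we conclude that $\partial w^*(x)\cap L=\{\zeta\}$.

For $u\perp L$, the identity $v=v^{**}$ gives $v(\cdot+u)=v+\ip{y_0}{u}$. The same then holds for $w$, so $w^*=+\infty$ off $y_0+L$. Thus $\zeta$ is the only subgradient at $x$ of the restriction of $w^*$ to $y_0+L$, and \ref{Csub} applies.
\end{proof}

\section{The dual problem at a single starting point}

From now on $(\psi_n)_{n\ge1}\subseteq\Q$ satisfies \eqref{fast}. The conditional gaps
\begin{equation}\label{sn}
s_n(x)\coloneqq\Lambda(\psi_n,\pi_x^{\sbm})-\MCov(\pi_x^{\sbm},\gamma)
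\end{equation}
are nonnegative by \eqref{weak}, and $\int s_n\,d\mu=\D(\psi_n)-P(\mu,\nu)$. By \eqref{nogap} and \eqref{fast},
\begin{equation}\label{sum}
\int\sum_{n\ge1}s_n\,d\mu<+\infty .
\end{equation}
Hence there is a Borel set $X$ with $\mu(X)=1$ such that, for every $x\in X$, the measure $\pi_x^{\sbm}$ belongs to $\PP$ and has barycenter $x$, and $\sum_ns_n(x)<+\infty$.

\begin{proposition}\label{point}
For each $x\in X$ the following assertions hold.
\begin{enumerate}
\item $\CB(x)=\csupp(\pi_x^{\sbm})$.
\item There are $\psi_n^x\in[\psi_n]$ such that $\psi_n^x\to v_x^*<+\infty$ on $\IB(x)$ and $\psi_n^x\to v_x^*=+\infty$ off $\CB(x)$.
\item $\Lambda(v_x^*,p)\le\liminf_n\Lambda(\psi_n,p)$ for every $p\in\PP$ with barycenter $x$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\psi_n^*\ast\gamma\in\Q$, the infimum in \eqref{Lambda} for $\psi=\psi_n$ is attained at some $\zeta_n$. Put
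\[
\psi_n^x\coloneqq\psi_n-\ip{\zeta_n}{\cdot}+\psi_n^*(\zeta_n)\in[\psi_n],
\qquad\text{so that}\qquad
(\psi_n^x)^*=\psi_n^*(\zeta_n+\cdot)-\psi_n^*(\zeta_n).
\]
Then $(\psi_n^x)^*(0)=0$, and for all $p\in\PP$ with barycenter $x$,
\begin{equation}\label{split}
\Lambda(\psi_n,p)=\int\psi_n^x\,dp+\int(\psi_n^x)^*\,d\gamma .
\end{equation}
Let $e_n\ge0$ be the function in \eqref{en} for $f_n=\psi_n^x$ and $v=v_x$. By \eqref{split} and \eqref{brenier}, $\int e_n\,d\gamma=s_n(x)$. These numbers are summable, so $e_n\to0$ almost everywhere. Thus Lemma \ref{stab} applies, with $C=\csupp(\pi_x^{\sbm})$. We have $x\in\ri C$ by \ref{Cbary}, so Proposition \ref{paving}\,(i) gives $\IB(x)=\ri C$. This proves (i) and (ii).

For (iii), apply Fatou's lemma under $p\otimes\gamma$ to the nonnegative functions $\psi_n^x(y)+(\psi_n^x)^*(z)-\ip{y}{z}$. By Lemma \ref{stab}\,(i) and \eqref{split},
\[
\int v_x^*\,dp+\int v_x\,d\gamma\le\liminf_{n\to\infty}\Lambda(\psi_n,p).
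\]
The choice $\zeta=0$ in \eqref{Lambda} shows that the left-hand side is at least $\Lambda(v_x^*,p)$.
\end{proof}

The argument is carried out for each $x$ separately. We shall never need $\psi_n^x$ to depend measurably on $x$.

\section{The proofs of Theorem \ref{main} and Corollaries \ref{cordmt}, \ref{corirr}}

\begin{proof}[Proof of Theorem \ref{main}]
The statements about the paving are contained in Proposition \ref{paving}. The nonempty fibres of the Borel map $\CB$ are the cells, so the disintegration theorem \cite[Theorem 5.3.1]{AGS08} yields the $\kappa$-a.s.\ unique families in \eqref{disint}. By Tonelli's theorem and \eqref{sum}, for $\kappa$-a.e.\ $I$ we have
\[
\mu^I(I\cap X)=1,\qquad \mu^I,\nu^I\in\PP,\qquad \int s_n\,d\mu^I\longrightarrow0 .
\]
Fix such a cell $I$, and let $L$ be the linear subspace parallel to its affine hull. Clearly $\pi^I\in\MT(\mu^I,\nu^I)$, so $\mu^I\lc\nu^I$. Write $\D^I$ and $\D^I_\pi$ for the dual functions of this pair, and put $m\coloneqq\int\MCov(\pi_x^{\sbm},\gamma)\,\mu^I(dx)$. Weak duality gives
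\begin{equation}\label{sandwich}
m\le P(\mu^I,\nu^I)\le D(\mu^I,\nu^I)\le\D^I(\psi_n)=m+\int s_n\,d\mu^I\longrightarrow m .
\end{equation}
Hence $D(\mu^I,\nu^I)=m$, and $\pi^I$ is the stretched Brownian motion from $\mu^I$ to $\nu^I$.

\smallskip
(ii) Choose $x_0\in I\cap X$ and put
\[
\bar\psi_n\coloneqq\psi_n^{x_0},\qquad v\coloneqq v_{x_0},\qquad\psilim\coloneqq v^*\ge0 .
\]
Then $v=\psilim^*$, and \eqref{conv} holds by Proposition \ref{point}\,(ii). Suppose that \eqref{conv} also holds for $\tilde\psi_n\in[\psi_n]$ and a lower semicontinuous convex $\tilde\psi$. The affine functions $\tilde\psi_n-\bar\psi_n$ converge on $I$. So there are $\zeta\in L$ and $c\in\R$ with
\begin{equation}\label{unique}
\tilde\psi=\psilim-\ip{\zeta}{\cdot}+c
\end{equation}
on $I$. The domains of both sides have relative interior $I$, so \eqref{unique} holds on $\Rd$ by \ref{Ccl}.

\smallskip
(i) and (v) Let $x\in I\cap X$. By Proposition \ref{point}\,(ii), we may take $\tilde\psi=v_x^*$ in \eqref{unique}. Passing to conjugates, we find $\zeta(x)\in L$ and $c(x)\in\R$ with
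\begin{equation}\label{translate}
v_x=v(\zeta(x)+\cdot)-c(x),\qquad\text{and therefore}\qquad \pi_x^{\sbm}=\nabla v(\gamma_{\zeta(x)}).
\end{equation}
The measures $\gamma_\zeta$ are mutually equivalent. Hence the measures $\pi_x^{\sbm}$, $x\in I\cap X$, are equivalent to each other and to their mixture $\nu^I$. It follows that $\pi^I$ is equivalent to $\mu^I\otimes\nu^I$, which proves (v). It also follows that $\csupp(\nu^I)=\csupp(\pi_{x_0}^{\sbm})=C$, which proves (i).

\smallskip
(iii) We have $\mu^I(\ri\dom\psilim)=\mu^I(I)=1$. Let $\pi\in\MT(\mu^I,\nu^I)$. For $x\in I\cap X$, the functions $\psilim$ and $v_x^*$ differ by an affine function, so they give the same value of $\Lambda$. Proposition \ref{point}\,(iii), Fatou's lemma and \eqref{sandwich} yield
\[
\D^I_\pi(\psilim)\le\int\liminf_{n\to\infty}\Lambda(\psi_n,\pi_x)\,\mu^I(dx)
\le\lim_{n\to\infty}\D^I(\psi_n)=m=D(\mu^I,\nu^I).
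\]
For $\pi=\pi^I$ equality holds, by \eqref{weak}.

\smallskip
(iv) Taking barycenters in \eqref{translate} gives $x=\int\nabla v\,d\gamma_{\zeta(x)}$. By Lemma \ref{shift}, $\zeta(x)=\nabla(v\ast\gamma)^*(x)$ on $I\cap X$. In particular, the map $\zeta$ is Borel and $\zeta(\mu^I)=\alpha$.

Let $\xi\sim\mu^I$ be independent of $W$, and put $B_t\coloneqq\zeta(\xi)+W_t$. By \eqref{translate}, the pair $(\xi,\nabla v(B_1))$ has law $\pi^I$. So $\nabla v(B_1)\in L^2$, and $M_t\coloneqq\E[\nabla v(B_1)\mid B_t]$ is the Bass martingale generated by $(v,\alpha)$. It starts at $M_0=\int\nabla v\,d\gamma_{\zeta(\xi)}=\xi$, whence $\Law(M_0,M_1)=\pi^I$. Given $\xi=x$, it is the process \eqref{cont}, again by \eqref{translate}. Thus $M$ is the stretched Brownian motion from $\mu^I$ to $\nu^I$ in continuous time as well.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cordmt}]
The equality is Proposition \ref{point}\,(i). By Fatou's lemma,
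\[
\int\liminf_{n\to\infty}\Lambda(\psi_n,\pi_x)\,\mu(dx)\le D(\mu,\nu)<+\infty .
\]
Proposition \ref{point}\,(iii) now shows that $\int v_x^*\,d\pi_x<+\infty$ for $\mu$-a.e.\ $x$. Since $v_x^*=+\infty$ off $\CB(x)$, this set carries $\pi_x$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corirr}]
Let $U$ be an open ball with $\nu(U)>0$, and let $A\coloneqq\{x\colon\CB(x)\cap U=\varnothing\}$. By Corollary \ref{cordmt}, no martingale transport charges $A\times U$, so $\mu(A)=0$. Letting $U$ run through the balls with rational center and radius, we get $\csupp(\nu)\subseteq\CB(x)$ for $\mu$-a.e.\ $x$. The opposite inclusion holds almost everywhere because $\CB(x)=\csupp(\pi_x^{\sbm})$. Hence $\kappa$ is a Dirac measure, and Theorem \ref{main} applies with $(\mu^I,\nu^I)=(\mu,\nu)$.
\end{proof}

\section{An example}

We used \eqref{fast} to make the gaps converge almost everywhere. The following example, which has a continuum of cells, shows that the weaker condition $\D(\psi_n)\to D(\mu,\nu)$ would not suffice.

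\begin{example}
Let $d=2$. Let $\lambda$ be the uniform law on $[0,1]$ and $N$ the standard normal law on $\R$, and put $\mu\coloneqq\delta_0\otimes\lambda$ and $\nu\coloneqq N\otimes\lambda$. The horizontal transport shows that $P(\mu,\nu)\ge1$. For $q(s,t)=s^2/2+Kt^2$ one computes $\D(q)=1+1/(4K)$, so $D(\mu,\nu)=1$.

Take smooth, compactly supported functions $\chi,\varphi_n\colon\R\to[0,1]$ with $\chi\not\equiv0$ and $|\chi''|\le\frac12$. If $K_n\to\infty$ fast enough, then
\[
\psi_n(s,t)\coloneqq\tfrac12s^2+K_nt^2+\chi(s)\varphi_n(t)
\]
has a positive definite Hessian and belongs to $\Q$. Since the map $\psi\mapsto(\psi^*\ast\gamma)^*$ is increasing,
\[
\D(\psi_n)\le1+\frac{1}{4K_n}+\int\varphi_n\,d\lambda .
\]
Replacing $t^2$ by $(t-t_0)^2$ gives representatives in $[\psi_n]$ which are bounded exactly at the points of $\R\times\{t_0\}$. By Proposition \ref{paving}\,(i), the cells are the horizontal lines.

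Now choose $\varphi_n$ so that $\int\varphi_n\,d\lambda\to0$, while for each $t_0\in[0,1]$ the sequence $(\varphi_n(t_0))_{n\ge1}$ takes both values $0$ and $1$ infinitely often. Then $\D(\psi_n)\to D(\mu,\nu)$. But $\chi$ is not affine, so for $t_0\in[0,1]$ no sequence of representatives has a finite limit on $\R\times\{t_0\}$. Assertion (ii) of Theorem \ref{main} thus fails for $\kappa$-a.e.\ cell. \hfill$\Diamond$
\end{example}

\appendix
\section{The equality of the primal and dual values}\label{app}

We prove \eqref{nogap}. By weak duality, it suffices to show that $\inf_{\Q}\D\le P(\mu,\nu)$. We use the following minimax theorem \cite[Theorem 6.2.7]{AE84}. Let $F$ be a real function on a product of two convex sets. Suppose that $F$ is concave and upper semicontinuous, with compact superlevel sets, in the first variable, and convex in the second. Then the supremum over the first variable commutes with the infimum over the second.

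Let $(\xi,Z)$ be the coordinates under $\mu\otimes\gamma$, and let $\mathcal{A}$ be the set of $Y\in L^2(\mu\otimes\gamma;\Rd)$ with $\E[Y\mid\xi]=\xi$. Fix $\varepsilon>0$, and let $\Psi\subseteq\Q$ consist of the functions $\varepsilon|\cdot|^2+f$, with $f$ convex and Lipschitz. On $\mathcal{A}\times\Psi$ put
\[
F(Y,\psi)\coloneqq\E\big[\ip{Y}{Z}-\psi(Y)\big]+\int\psi\,d\nu .
\]
This function is affine in $\psi$. In $Y$ it is concave and norm-continuous, with bounded superlevel sets. So the minimax theorem applies in the weak topology.

Let $\psi\in\Psi$. Then $\psi^*$ is continuously differentiable and $z-2\varepsilon\nabla\psi^*(z)$ is bounded. Let $\zeta(x)$ be the subgradient of least norm of $(\psi^*\ast\gamma)^*$ at $x$, a Borel function of $x$. We have $\int\nabla\psi^*\,d\gamma_{\zeta(x)}=x$, so $\zeta(x)-2\varepsilon x$ is bounded. Hence $Y\coloneqq\nabla\psi^*(\zeta(\xi)+Z)$ lies in $\mathcal{A}$, and equality in the Fenchel--Young inequality gives $F(Y,\psi)=\D(\psi)$.

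Next, let $Y\in\mathcal{A}$ satisfy $\inf_\Psi F(Y,\cdot)>-\infty$. Scaling $f$ shows that $\E f(Y)\le\int f\,d\nu$ for all Lipschitz convex $f$, so $\Law(Y)\lc\nu$. By Strassen's theorem, an extension of the probability space carries some $Y'\sim\nu$ with $\E[Y'\mid\xi,Z]=Y$. Then $\Law(\xi,Y')\in\MT(\mu,\nu)$, and conditioning on $\xi$ gives $\E\ip{Y}{Z}=\E\ip{Y'}{Z}\le P(\mu,\nu)$. Taking $f=0$, we conclude that
\[
\inf_{\Q}\D\le\inf_{\Psi}\sup_{\mathcal{A}}F=\sup_{\mathcal{A}}\inf_{\Psi}F\le P(\mu,\nu)+\varepsilon\int|y|^2\,\nu(dy).
\]
Letting $\varepsilon\downarrow0$ completes the proof. \qed

{\footnotesize
\begin{thebibliography}{BBHK20}

\bibitem[AE84]{AE84}
J.-P. Aubin and I. Ekeland. \textit{Applied Nonlinear Analysis}. Wiley, 1984.

\bibitem[AGS08]{AGS08}
L. Ambrosio, N. Gigli, and G. Savar\'e. \textit{Gradient Flows in Metric Spaces and in the Space of Probability Measures}. Birkh\"auser, second edition, 2008.

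\bibitem[Bas83]{Bas83}
R. F. Bass. Skorokhod imbedding via stochastic integrals. In \textit{S\'eminaire de Probabilit\'es XVII}, Lecture Notes in Math.\ 986, pages 221--224. Springer, 1983.

\bibitem[BBHK20]{BBHK20}
J. Backhoff-Veraguas, M. Beiglb\"ock, M. Huesmann, and S. K\"allblad. Martingale Benamou--Brenier: a probabilistic perspective. \textit{Ann. Probab.}, 48(5):2258--2289, 2020.

\bibitem[BBST23]{BBST23}
J. Backhoff-Veraguas, M. Beiglb\"ock, W. Schachermayer, and B. Tschiderer. Existence of Bass martingales and the martingale Benamou--Brenier problem in $\Rd$. arXiv:2306.11019.

\bibitem[Bee91]{Bee91}
G. Beer. A Polish topology for the closed subsets of a Polish space. \textit{Proc. Amer. Math. Soc.}, 113(4):1123--1133, 1991.

\bibitem[BHP26]{BHP26}
M. Beiglb\"ock, M. Hasenbichler, and G. Pammer. Bass martingales need not stretch. arXiv:2611.06758.

\bibitem[BJ16]{BJ16}
M. Beiglb\"ock and N. Juillet. On a problem of optimal transport under marginal martingale constraints. \textit{Ann. Probab.}, 44(1):42--106, 2016.

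\bibitem[Bre91]{Bre91}
Y. Brenier. Polar factorization and monotone rearrangement of vector-valued functions. \textit{Comm. Pure Appl. Math.}, 44(4):375--417, 1991.

\bibitem[BW67]{BW67}
H. S. Bear and M. L. Weiss. An intrinsic metric for parts. \textit{Proc. Amer. Math. Soc.}, 18:812--817, 1967.

\bibitem[dBL19]{dBL19}
E. del Barrio and J.-M. Loubes. Central limit theorems for empirical transportation cost in general dimension. \textit{Ann. Probab.}, 47(2):926--951, 2019.

\bibitem[DMT19]{DMT19}
H. De March and N. Touzi. Irreducible convex paving for decomposition of multidimensional martingale transport plans. \textit{Ann. Probab.}, 47(3):1726--1774, 2019.

\bibitem[Erc26]{Erc26}
E. Ercan. Vector balancing in convex order. arXiv:2609.38228.

\bibitem[GKL19]{GKL19}
N. Ghoussoub, Y.-H. Kim, and T. Lim. Structure of optimal martingale transport plans in general dimensions. \textit{Ann. Probab.}, 47(1):109--164, 2019.

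\bibitem[HJLOP]{HJLOP}
M. Hasenbichler, B. Joseph, G. Loeper, J. Ob{\l}\'oj, and G. Pammer. The martingale Sinkhorn algorithm. arXiv:2310.13797.

\bibitem[Mar26]{Mar26}
A. Marini. $q_x$-Bass martingales: optimality, existence and convergence. arXiv:2610.20920.

\bibitem[OS17]{OS17}
J. Ob{\l}\'oj and P. Siorpaes. Structure of martingale transports in finite dimensions. arXiv:1702.08433.

\bibitem[Roc70]{Roc70}
R. T. Rockafellar. \textit{Convex Analysis}. Princeton University Press, 1970.

\bibitem[SS25]{SS25}
W. Schachermayer and P. Siorpaes. Stretched Brownian motion: convergence of dual optimising sequences. arXiv:2508.20017.

\bibitem[ST24]{ST24}
W. Schachermayer and B. Tschiderer. The decomposition of stretched Brownian motion into Bass martingales. arXiv:2406.10656.

\bibitem[Str65]{Str65}
V. Strassen. The existence of probability measures with given marginals. \textit{Ann. Math. Statist.}, 36(2):423--439, 1965.

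\end{thebibliography}}

\end{document}
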